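# A short proof that tree-based sorting bounds the offline binary search tree optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blelloch and Dobson proved that if a tree-based sorting algorithm sorts a permutation with $C$ accesses, then an offline binary search tree can serve that permutation at cost $O(C)$. We give a short direct proof. The key observation is that rearranging only the nodes accessed by a merge can bring either input tree, whole and in its original shape, to the top of the output tree. A mergesort therefore becomes a search algorithm by plain recursion. The paper is self-contained and covers both mergesorts and partition sorts.

## 1. What was known and what is new

Let $\mathrm{OPT}(\pi)$ be the least number of pointer steps and rotations with which an offline binary search tree (BST) can search for $\pi(1),\dots,\pi(n)$ in turn. Blelloch and Dobson [1] defined two classes of *tree-based* sorting algorithms, BST mergesorts and BT partition sorts. Their main theorem [1, Theorem 1] states that if such an algorithm sorts $\pi$ with $C$ accesses, then $\mathrm{OPT}(\pi)=O(C)$.

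To my knowledge, theirs is the only previous proof. Van der Hoog, Rotenberg and Rutschmann [4] recently applied the theorem to obtain adaptive BST bounds, and noted that the same proof for mergesort allows repeated keys.

The hard case is mergesort [1, Section 3.1]. The proof there builds a planar point set and attaches a "multi-treap" to each of its two sides. It defines when a BST is "doubly congruent" with these multi-treaps, and proves a lemma on adding boundary columns. A simultaneous induction, with a case analysis over pairs of points, then shows that the set is arborally satisfied and doubly congruent with the merged tree. Finally, the theorem of Demaine, Harmon, Iacono, Kane and Pătraşcu [3] converts the point set into a BST algorithm.

**What is new** is a proof of this case that stays inside the BST model. It consists of a one-paragraph lemma about a single merge (Lemma 2) and the following recursion (Proposition 3):

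> Bring the first input tree to the top and serve the first part of the sequence. Bring the second input tree to the top and serve the second part. Restore the output tree.

It needs no point sets, treaps or congruence, and it does not use [3].

**What is borrowed.** Our three rearrangements per merge correspond to the three columns of points added in [1], and returning to the starting tree takes over the role of double congruence. Running a BST algorithm inside a larger tree is a standard device; see for example [2]. Partition sorts are reduced to mergesorts by the reversal argument of [1, Section 3.2]. That reduction needs the symmetry between keys and time from [3], which [1] uses as a black box. We include a short proof of it, so no step is left to a citation.

## 2. Definitions and statement

### Trees and executions

A set $S$ of keys is a *top set* of a BST $T$ if it contains all ancestors of its members. It then spans a BST $T[S]$, called a *top tree* of $T$. Deleting $S$ from $T$ leaves the *subtrees hanging from $S$*.

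The keys of $S$ cut the line into $|S|+1$ open intervals, the *gaps* of $S$. Every BST on $S$ has one empty child slot for each gap, namely the slot where searches for values in that gap end. Each hanging subtree consists of all keys of $T$ in one gap, and is attached at the slot of that gap.

A *move on a top set $S$* replaces $T[S]$ by any BST on $S$ and reattaches each hanging subtree, unchanged, at the slot of its gap. The move *touches* the keys of $S$ and costs $|S|$.

An *execution* for $x_1,\dots,x_n$ is a sequence of moves, cut into $n$ consecutive *rounds*, such that $x_i$ is touched in round $i$. Its cost is the total cost of its moves.

A move can be carried out with $O(|S|)$ pointer steps and rotations, starting and ending at the root. Walk down the right spine of $T[S]$, rotating up left children that belong to $S$. Each rotation lengthens the spine, so $T[S]$ becomes a path after fewer than $|S|$ rotations. The reverse procedure then produces any desired shape. If the initial tree is prescribed, one extra move on all $n$ keys changes it into the tree we want. So an execution of cost $c$ for $\pi$ gives $\mathrm{OPT}(\pi)=O(c+n)$.

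### Tree-based sorting

The following are the definitions of [1].

A *merge* takes BSTs $T_A$ and $T_B$ on disjoint nonempty sets $A$ and $B$. It returns a BST $T$ on $A\cup B$ and *accesses* a set $S\subseteq A\cup B$, subject to two conditions.

- **(M1)** The sets $S\cap A$, $S\cap B$ and $S$ are top sets of $T_A$, $T_B$ and $T$ respectively. The subtrees hanging from $S$ in $T$ are exactly those hanging from $S\cap A$ in $T_A$ and from $S\cap B$ in $T_B$.
- **(M2)** Block boundaries are accessed: if $a\in A$ and $b\in B$ have no key of $A\cup B$ strictly between them, then $a,b\in S$.

A *BST mergesort* splits its input sequence into a nonempty prefix and a nonempty suffix, sorts both recursively, and merges the two resulting trees. On a single key it returns a one-node tree.

A *BT partition sort* keeps its items in a binary tree whose left-to-right order is the input order. We name each item by its position in the input, so this tree is a BST on positions. A *partition* splits such a tree $T$ into two nonempty BSTs on positions. The tree $T_A$ holds the items with keys below some pivot, and $T_B$ holds the rest. The partition accesses a set $S$ satisfying (M1) and (M2). The sort then recurses on $T_A$ and $T_B$, stopping at single items.

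In both cases the *number of accesses* is the sum of $|S|$ over all merges or partitions.

**Theorem 1.** *If a BST mergesort or a BT partition sort sorts a permutation $\pi$ of $[n]=\{1,\dots,n\}$ with $C$ accesses, then $\pi$ has an execution of cost at most $3C+n$. Consequently $\mathrm{OPT}(\pi)=O(C)$.*

The second sentence follows from the first. By (M2), each of the $n-1$ merges or partitions makes at least two accesses, so $n\le C$ when $n\ge2$. When $n=1$, no pointer step or rotation is needed.

## 3. Mergesort

**Lemma 2.** *Suppose a merge of $T_A$ and $T_B$ accesses $S$ and returns $T$. Then one move on $S$ turns $T$ into a tree $W_A$ that has $T_A$ as a top tree. Likewise, one move on $S$ turns $T$ into a tree $W_B$ that has $T_B$ as a top tree.*

*Proof.* Start with $T_A[S\cap A]$ and insert the keys of $S\setminus A$ as leaves, in any order. This gives a BST on $S$. Let $W_A$ result from $T$ by the move that replaces $T[S]$ with this BST.

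Let $H$ be a subtree hanging from $S\cap A$ in $T_A$. The gap of $S\cap A$ that contains $H$ contains no key of $B$. Otherwise, (M2) applied to a closest pair $a\in A$, $b\in B$ in that gap would give $a\in S\cap A$, which is impossible inside a gap of $S\cap A$. So none of the insertions used the slot of $H$. By (M1), $H$ also hangs from $S$ in $T$, and the move therefore attaches it exactly where it was in $T_A$. This holds for every $H$, so $T_A$ is a top tree of $W_A$. The argument for $B$ is symmetric. ∎

In the following example $S=\{1,3,4,6,7\}$, and the hanging subtrees are in brackets.

```
  T_A       T_B            T            W_A            W_B

   3        4              6           __3__          __4__
  / \        \            / \         /     \        /     \
 1   7        6          4   7       1       7      1       6
  \          /          / \           \     /        \     / \
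  [2]      [5]         1  [5]         [2]  4          3  [5]  7
                        \                   \        /
                         3                   6     [2]
                        /                   /
                      [2]                 [5]
```

**Proposition 3.** *Suppose a BST mergesort of a sequence of length $n$ makes $C$ accesses and returns $T$. Then the sequence has an execution of cost $3C+n$ that starts and ends at $T$.*

*Proof.* We use induction on $n$. If $n=1$, touch the only key. Otherwise, let the last merge combine $T_A$ and $T_B$ and access $S$. Let the prefix and suffix have lengths $n_A,n_B$ and be sorted with $C_A,C_B$ accesses. Induction gives executions $E_A$ and $E_B$ for them. Take $W_A$ and $W_B$ from Lemma 2.

We can run $E_A$ on $W_A$, because a top set of a top tree is a top set of the whole tree. The subtrees hanging from $A$ are carried along, each intact and in its own gap of $A$. Since $E_A$ restores $T_A$, it restores $W_A$. The same holds for $E_B$ and $W_B$.

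The trees $T$, $W_A$ and $W_B$ differ only in the arrangement of their common top set $S$, so one move on $S$ takes any of them to any other. Now perform

$$
T\ \xrightarrow{\ S\ }\ W_A\ \xrightarrow{\ E_A\ }\ W_A\ \xrightarrow{\ S\ }\ W_B\ \xrightarrow{\ E_B\ }\ W_B\ \xrightarrow{\ S\ }\ T,
$$

counting each of the three moves on $S$ as part of an adjacent round. This serves the prefix and then the suffix, at cost

$$
3|S|+(3C_A+n_A)+(3C_B+n_B)=3C+n. \qquad ∎
$$

This proves Theorem 1 for mergesorts.

*Remark.* Neither proof uses that $A$ and $B$ are disjoint. Proposition 3 therefore holds verbatim for sequences with repeated keys (compare [4]), where a merge keeps one copy of each shared key and (M2) includes the case $a=b$.

## 4. Partition sort

Each subproblem of a partition sort of $\pi$ consists of the positions of an interval of keys. These positions form a contiguous piece $\pi^{-1}(p),\dots,\pi^{-1}(q)$ of the sequence $\pi^{-1}$, and the pivot cuts this piece into a prefix and a suffix. Partitions and merges obey the same conditions (M1) and (M2). So the partition sort, run backwards, is a BST mergesort of $\pi^{-1}$ with the same $C$ accesses.

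By Proposition 3, $\pi^{-1}$ has an execution of cost $3C+n$. Theorem 1 now follows from the next lemma, applied to $\sigma=\pi^{-1}$.

**Lemma 4** (a known consequence of [3]). *If a permutation $\sigma$ of $[n]$ has an execution of cost $c$, then $\sigma^{-1}$ has an execution of cost at most $c$.*

A reader who accepts [3], as the original proof does, can stop here. The proof below adapts the lowest-common-ancestor argument of [3], and replaces the treaps used there by a direct choice of roots.

*Proof.* Let $R_x\subseteq[n]$ be the set of rounds in which key $x$ is touched. Then $\sigma^{-1}(x)\in R_x$ and $\sum_x|R_x|\le c$. So it suffices to find BSTs $U_0,\dots,U_n$ on $[n]$ such that a move on $R_x$ turns $U_{x-1}$ into $U_x$.

*Claim. For every interval $J$ of rounds, any two consecutive nonempty sets in the list $R_1\cap J,\dots,R_n\cap J$ intersect.*

Suppose this fails for $R_x\cap J$ and $R_y\cap J$, where $x<y$. Then during $J$ no move touches a key strictly between $x$ and $y$, and no move touches both $x$ and $y$. The lowest common ancestor of $x$ and $y$ lies in $[x,y]$, and belongs to every top set that contains $x$ or $y$. So it equals $x$ both before and after a move touching $x$, and likewise for $y$. A move touching neither does not change it, since $[x,y]$ then lies in a single hanging subtree. Thus the lowest common ancestor never changes during $J$, yet it takes both values $x$ and $y$. This contradiction proves the claim.

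For $0\le k\le n$ and a nonempty interval $J\subseteq[n]$, let $r_k(J)$ be the least element of $J$ that lies in both

- the last of $R_1,\dots,R_k$ that meets $J$, and
- the first of $R_{k+1},\dots,R_n$ that meets $J$.

Either condition is dropped if there is no such set. By the claim, $r_k(J)$ exists. Build $U_k$ from the top down, starting with $J=[n]$, by giving the subtree on each interval $J$ the root $r_k(J)$.

Now compare $U_{x-1}$ and $U_x$. If $J$ meets $R_x$, then $r_{x-1}(J)$ and $r_x(J)$ both lie in $R_x$. So in both trees every subtree that meets $R_x$ has its root in $R_x$, which means that $R_x$ is a top set. If $J$ misses $R_x$, then $r_{x-1}(J)=r_x(J)$, so the two trees have the same subtree in each gap of $R_x$. Hence a move on $R_x$ turns $U_{x-1}$ into $U_x$. ∎

This completes the proof of Theorem 1.
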